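# A short proof of the asymptotic properties of maximum likelihood estimators with multiple change points

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Severini (2010) study maximum likelihood with several change points, allowing a different parametric family on each segment and a parameter shared by all segments. Their theorems give consistency, the rate $1/n$ for the change-point fractions and asymptotic normality of the other parameters. This paper gives a short proof of all three. A pigeonhole argument matches fitted segments with true ones. Moving one change point, with all parameters held fixed, then gives the rate. No maximal inequality or preliminary consistency theorem for the fractions is needed, and the only limit theorem used for the rate is the ordinary strong law of large numbers. Some conditions used tacitly in the original proofs are made explicit, with examples showing why they are needed.

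*Keywords:* change-point fraction; common parameter; convergence rate; Kullback–Leibler distance; pigeonhole principle

## 1. Introduction

In a multiple change-point model, independent observations $X_1,\dots,X_n$ fall into consecutive segments

$$I_j=\{n^0_{j-1}+1,\dots,n^0_j\},\qquad 0=n_0^0<n_1^0<\dots<n_k^0<n_{k+1}^0=n,$$

and those in $I_j$ have density $f_j(\psi^0,\theta_j^0;x)$. The number $k$ is known. The change points $n_j^0$, the common parameter $\psi^0$ and the within-segment parameters $\theta_j^0$ are to be estimated. The families $f_j$ may coincide or differ, and so may the dimensions of the $\theta_j$. Csörgő and Horváth (1997) survey such models and their applications.

The aim here is to simplify the proof of the main results of He and Severini (2010), cited below as HS. These state that the maximum likelihood estimators are consistent, that $\hat n_j-n_j^0=O_p(1)$, and that the parameter estimators have the same normal limit as when the change points are known.

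Likelihood theory for one change point goes back to Hinkley (1970). For several change points, bounded estimation error was obtained for least squares by Yao and Au (1989) and Bai and Perron (1998), and for minimum contrast estimators by Lavielle (1999). Related likelihood results appear in Pan and Chen (2006), Bardet, Kengne and Wintenberger (2010) and Davis and Yau (2013). The usual route is to prove that the fractions $\hat n_j/n$ are consistent and then sharpen this by a second, local analysis.

The proof in HS, which is close to that of Lavielle (1999), has three parts. First, convexity and a case analysis bound the expected loss in log-likelihood from below, over all configurations of change points. Second, a maximal inequality of Móricz–Serfling–Stout type, whose proof is omitted there, controls the fluctuations. Third, the likelihood ratio is split into three families of terms, which are bounded separately. The terms from correctly classified observations are delicate, because their drift vanishes at the true parameter. The printed argument replaces this drift by an unspecified constant.

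The proof given here needs none of these three parts. It assigns to each true segment the fitted segment that overlaps it most. One density cannot be close to two different densities, so this assignment is strictly increasing, and is therefore the identity. It is then permissible to move any one $\hat n_j$ to $n_j^0$ and leave everything else fixed. All correctly classified observations cancel from this comparison. What remains is one sum that starts at a true change point, and the strong law bounds its length.

Several ingredients are borrowed. Yao and Au (1989) already use the poor fit of a segment that straddles a change, and the strong law on each side of a true change point; see the account in Fearnhead and Fryzlewicz (2024), Section 3.2. Moving one break to its true position is a device of the least squares literature, for example Bai and Perron (1998). Ling (2016) uses forward and backward laws of large numbers for a general criterion with one change point. The blocking in Lemma 2.1 is the easy half of the subadditive ergodic theorem of Kingman (1968). The contribution of this paper is the matching step and its combination with the move at fixed parameters. Together they reduce consistency and the rate, in the general model, to one short deterministic lemma.

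Section 2 states the assumptions, the theorems and two lemmas. Section 3 illustrates the argument and Section 4 comments on its scope. Appendix A examines the conditions that HS use without listing them. The proofs are in Appendix B, which does not depend on Appendix A.

## 2. Asymptotic theory

Write $\phi=(\psi,\theta_1,\dots,\theta_{k+1})$, which ranges over a Euclidean set $\Phi=\Psi\times\Theta_1\times\dots\times\Theta_{k+1}$ containing the true value $\phi^0$. Abbreviate $f_j(\psi,\theta_j;x)$ to $f_j(\phi;x)$, and let $p_j=f_j(\phi^0;\cdot)$. The estimator $(\hat n_1,\dots,\hat n_k,\hat\phi)$ is any maximizer of

$$l(n_1,\dots,n_k,\phi)=\sum_{j=1}^{k+1}\ \sum_{t=n_{j-1}+1}^{n_j}\log f_j(\phi;X_t)$$

over $0=n_0<n_1<\dots<n_{k+1}=n$ and $\phi\in\Phi$. As in HS, a maximizer is taken to exist, maximizers and suprema are taken to be measurable, and the fractions $\lambda_j^0=n_j^0/n$ stay fixed as $n\to\infty$. Put $\hat\lambda_j=\hat n_j/n$.

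Let $\ell^0(\phi)$ and $\hat\ell(\phi)$ denote $l$ at the true and the estimated change points. Subscripts $\phi$ denote derivatives. Define the Kullback–Leibler distances

$$K_{ij}(\phi)=\int p_i(x)\log\frac{p_i(x)}{f_j(\phi;x)}\,dx\ \ge 0,\qquad \rho(\phi)=\max_j K_{jj}(\phi).$$

The first three assumptions come from HS and keep their numbering.

**Assumption 2.1.** For $j=1,\dots,k$, the densities $p_j$ and $p_{j+1}$ define different distributions.

**Assumption 2.2.**

1. $\Phi$ is compact.
2. Each $\log f_j(\phi;x)$ is twice continuously differentiable in $\phi$.
3. The first and second derivatives of $\ell^0$ at $\phi^0$ are integrable.

**Assumption 2.3.** There are constants $C$ and $r<2$ such that, for all $n$, all $j$ and all $0\le s<t\le n$,

$$E\sup_{\phi\in\Phi}\Big(\sum_{u=s+1}^{t}\{\log f_j(\phi;X_u)-E\log f_j(\phi;X_u)\}\Big)^2\le C(t-s)^r .$$

HS also require a third derivative and a second inequality of this type. Neither is used here. Assumption 2.3 presupposes that the centring constants are finite, so every $K_{ij}(\phi)$ is finite. Under Assumption 2.2, the average information $\bar\imath=-n^{-1}E\,\ell^0_{\phi\phi}(\phi^0)$ is well defined and does not depend on $n$.

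Nothing further is needed for the change points. Conclusions about $\hat\phi$ itself also need the following standard conditions, which concern only the model with known change points.

**Assumption 2.4.** For every sequence $\phi_m$ in $\Phi$, $\rho(\phi_m)\to0$ implies $\phi_m\to\phi^0$.

**Assumption 2.5.**

1. $\phi^0$ is interior to $\Phi$, and $\bar\imath$ is non-singular.
2. The score $\ell^0_\phi(\phi^0)$ has mean zero and covariance matrix $n\bar\imath$.
3. Whenever $\delta_n\to0$, we have $\sup_{\|\phi-\phi^0\|\le\delta_n}\|\ell^0_{\phi\phi}(\phi)-\ell^0_{\phi\phi}(\phi^0)\|=o_p(n)$.

By dominated convergence and Markov's inequality, Part 3 holds if the second derivatives of each $\log f_j$ have a $p_j$-integrable bound near $\phi^0$.

HS do not list these two assumptions, but they use both. Assumption 2.4 is the last step of their consistency proof. Assumption 2.5 supplies the score equation, the limit of the score and the Taylor remainder in their proof of normality. Appendix A shows that their statements about $\hat\phi$ are false without such conditions.

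**Theorem 2.1 (Consistency).** *Under Assumptions 2.1 and 2.3, $\hat\lambda_j\to_p\lambda_j^0$ for $j=1,\dots,k$, and $\rho(\hat\phi)\to_p0$. If Assumption 2.4 also holds, then $\hat\psi\to_p\psi^0$ and $\hat\theta_j\to_p\theta_j^0$ for $j=1,\dots,k+1$.*

**Theorem 2.2 (Convergence rate).** *Under Assumptions 2.1 and 2.3, $\hat\lambda_j-\lambda_j^0=O_p(n^{-1})$ for $j=1,\dots,k$. Equivalently,*

$$\lim_{\delta\to\infty}\limsup_{n\to\infty}P\Big(n\max_j|\hat\lambda_j-\lambda_j^0|\ge\delta\Big)=0 .$$

Unlike the version in HS, this theorem assumes neither compactness nor differentiability.

**Theorem 2.3 (Limiting distribution).** *Under Assumptions 2.1–2.5,*

$$\sqrt n(\hat\phi-\phi^0)\xrightarrow{\ \mathcal D\ }N(0,\bar\imath^{-1}).$$

The proofs measure random error by a single quantity. A *piece* is a set of consecutive indices contained in one true segment. An *end piece* is a piece that contains the first or last index of that segment. For a piece $A\subset I_i$ with $|A|$ elements, let

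$$D(A)=\max_j\sup_{\phi\in\Phi}\Big|\sum_{t\in A}\log\frac{p_i(X_t)}{f_j(\phi;X_t)}-|A|K_{ij}(\phi)\Big|. \tag{1}$$

Let $D^*$ be the maximum of $D(A)$ over all pieces. For $\varepsilon>0$, let $L(\varepsilon)$ be the greatest length of an end piece with $D(A)\ge\varepsilon|A|$, or $0$ if there is none.

Lemma 2.1 contains all the probability needed for Theorems 2.1 and 2.2.

**Lemma 2.1.** *Under Assumption 2.3, $D^*=o_p(n)$, and $L(\varepsilon)=O_p(1)$ for every $\varepsilon>0$.*

Lemma 2.2 is deterministic. To state it, put

$$c=\frac1{16}\min_{1\le i\le k}\|p_i-p_{i+1}\|_1^2,\qquad \Delta=\min_{1\le i\le k+1}(\lambda_i^0-\lambda_{i-1}^0),\qquad \eta=\frac{(k+1)^3D^*}{n\Delta},$$

where $\|\cdot\|_1$ is the $L^1$ norm. Assumption 2.1 says that $c>0$.

**Lemma 2.2.** *If $\eta<c$, then $\rho(\hat\phi)\le\eta$ and $\max_j|\hat n_j-n_j^0|\le L(c)$.*

## 3. An example

Take three normal segments with true means $0,1,0$ and common variance $\psi^0=1$. Let $\Theta_j=[-2,2]$ and $\Psi=[1/2,2]$. Each $\log f_j$ is a linear combination of $1,x,x^2$ with smooth, bounded coefficients. Hence Assumption 2.3 holds with $r=1$, and the second derivatives have an integrable bound. The remaining assumptions are familiar properties of the normal family.

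The first and third segments have the same distribution, so quality of fit alone cannot tell them apart. The matching step distinguishes them by their order, and gives $(\hat\theta_1,\hat\theta_2,\hat\theta_3)\to_p(0,1,0)$.

Now suppose that $\hat n_1=n_1^0+m$ with $m>0$, and let $\bar X_m$ be the mean of the first $m$ observations of $I_2$. Moving $\hat n_1$ back to $n_1^0$ changes the log-likelihood by

$$\frac{m(\hat\theta_2-\hat\theta_1)}{\hat\psi}\Big(\bar X_m-\frac{\hat\theta_1+\hat\theta_2}{2}\Big).$$

This cannot be positive, so $\bar X_m\le 1/2+o_p(1)$. But the running mean of an $N(1,1)$ sequence falls below $3/4$ only finitely often. Thus $m=O_p(1)$. No rate of convergence for $\hat\phi$ was needed.

## 4. Discussion

Because the parameters stay fixed when a change point is moved, a common parameter and differing families cause no extra work. Assumption 2.3 enters only through one consequence: the expected value of $D(A)$ is finite and is $o(|A|)$.

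The matching step does rely on there being as many fitted segments as true ones. An unknown $k$ is not treated here, nor is the limiting distribution of $\hat n_j-n_j^0$. Both also lie outside the theorems of HS.

## Appendix A: The tacit assumptions of He and Severini (2010)

In the examples below, $k=1$, there is no common parameter, and the second segment has a known distribution. That distribution is $N(5,1)$ unless stated otherwise.

**Assumption 2.4.** HS invoke the fact that the distances $K_{jj}$ vanish only at the true parameter. Under Assumption 2.2, this implies Assumption 2.4. To see this, let $\rho(\phi_m)\to0$ and let $\phi^*$ be a limit point of $\phi_m$. Pinsker's inequality, stated in Appendix B, gives $f_j(\phi_m;\cdot)\to p_j$ in $L^1$. Continuity then gives $\rho(\phi^*)=0$, so $\phi^*=\phi^0$. By compactness, $\phi_m\to\phi^0$.

Some such condition is needed. If $f_1$ is $N(\theta^2,1)$ with $\theta\in[-2,2]$, then Assumptions 2.1–2.3 hold, but no estimator is consistent at both $\theta^0=1$ and $\theta^0=-1$.

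Without continuity, a one-to-one parametrization is not enough. Let $f_1$ be $N(\mu(\theta),1)$, where $\mu$ exchanges $0$ and $1$ and fixes the rest of $[-2,2]$, and let $\theta^0=1$. Then $\mu(\hat\theta)$ is one of finitely many sample means, truncated to $[-2,2]$, so almost surely it is neither $0$ nor $1$. The first part of Theorem 2.1 gives $\hat\theta=\mu(\hat\theta)\to_p0\ne\theta^0$.

**Assumption 2.5, Parts 1 and 2.** Non-singularity is needed to state Theorem 2.3. If $f_1$ is $N(\theta,1)$ with $\theta\in[0,1]$ and $\theta^0=0$, then $\sqrt n\hat\theta\ge0$, so the theorem can fail at a boundary point.

Given the other assumptions, equation (B.4) below shows that the conclusion of Theorem 2.3 is equivalent to $n^{-1/2}\ell^0_\phi(\phi^0)\to N(0,\bar\imath)$ in distribution. For square-integrable scores, this is equivalent to Part 2.

**Assumption 2.5, Part 3.** Let $g$ be a non-zero smooth function on $\mathbb R$ with compact support in $(0,1)$, such that $|g|\le1/2$ and $\int g=0$. For $x=(z,y)\in\mathbb R\times(0,1)$ and $\theta\in[-1,1]$, set

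$$f_1(\theta;z,y)=(2\pi)^{-1/2}e^{-(z-\theta)^2/2}\,\{1+g(y/|\theta|^{1/2})\},$$

where the last factor is $1$ at $\theta=0$. Let $\theta^0=0$. In the second segment, let $Z$ be $N(5,1)$ and let $Y$ be uniform and independent of $Z$.

The last factor equals $1$ for $|\theta|\le y^2$. So $\log f_1$ is smooth in $\theta$, and its first two derivatives at $0$ are $z$ and $-1$. Its derivatives at any other fixed $\theta$ are also integrable. Moreover,

$$K_{11}(\theta)=\theta^2/2+\kappa|\theta|^{1/2},\qquad \kappa=-\int_0^1\log(1+g)>0 .$$

The logarithm of the last factor has total variation in $y$ at most a constant $V$. Integration by parts bounds its centred sum over $m$ observations by $Vm\sup_y|F_m(y)-y|$, where $F_m$ is the empirical distribution function of the $Y$'s. The Dvoretzky–Kiefer–Wolfowitz inequality, $P(\sup_y|F_m(y)-y|>a)\le2e^{-2ma^2}$ (Massart (1990)), shows that this bound has second moment at most $V^2m$. The normal factor is handled as in Section 3, so Assumption 2.3 holds with $r=1$. The second inequality required by HS concerns the difference of the centred sums at $\phi$ and $\phi^0$, and so follows from it.

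Thus every assumption listed in HS holds, as do Assumption 2.4 and Parts 1 and 2 of Assumption 2.5, with $\bar\imath=\lambda_1^0$.

The argument for (B.3) below, applied to $\log f_j$ in place of its gradient, gives $\hat\ell(\hat\theta)-\ell^0(\hat\theta)=O_p(1)$. Since $\hat\ell(\hat\theta)\ge\ell^0(0)$,

$$n_1^0\kappa|\hat\theta|^{1/2}\le n_1^0K_{11}(\hat\theta)\le \ell^0(0)-\ell^0(\hat\theta)+D(I_1)\le O_p(1)+O_p(n^{1/2}).$$

Hence $\hat\theta=O_p(n^{-1})$, and $\sqrt n\hat\theta$ tends to $0$ rather than to $N(0,1/\lambda_1^0)$. Part 3 therefore cannot be omitted.

## Appendix B: Technical details

**Proof of Lemma 2.1.** Fix $i$ and let $Y_1,Y_2,\dots$ be independent with density $p_i$. Let $W(s,t)$ be the expression (1) computed from $Y_{s+1},\dots,Y_t$. We first show that

$$W(0,m)/m\to0\quad\text{almost surely.}\tag{B.1}$$

Fix an integer $b\ge1$. For large $n$, the segment $I_i$ contains $b$ consecutive observations. Apply Assumption 2.3 on this block, once for $\log p_i=\log f_i(\phi^0;\cdot)$ and once for each $\log f_j$. This gives

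$$EW(0,b)\le(k+2)C^{1/2}b^{r/2}.$$

Let $q=\lfloor m/b\rfloor$ and $T_m=\sum_{u=1}^mW(u-1,u)$. By the triangle inequality,

$$W(0,m)\le\sum_{a=1}^{q}W((a-1)b,ab)+(T_m-T_{qb}).$$

By the strong law, $T_m/m$ and $T_{qb}/m$ have the same finite limit. The $q$ block terms are independent and identically distributed, so the strong law also gives

$$\limsup_{m\to\infty}\frac{W(0,m)}m\le\frac{EW(0,b)}b\le(k+2)C^{1/2}b^{r/2-1}\quad\text{almost surely.}$$

Since $r<2$, letting $b\to\infty$ proves (B.1).

Read from either end, the observations in $I_i$ have the joint law of $Y_1,\dots,Y_{|I_i|}$. Every piece is a difference of two initial pieces, one possibly empty. So the maximum of $D(A)$ over pieces of $I_i$ is stochastically at most $2\max_{m\le n}W(0,m)$, which is $o(n)$ almost surely by (B.1).

At either end of $I_i$, the greatest length of an end piece with $D(A)\ge\varepsilon|A|$ is stochastically at most $\sup\{m\ge0:W(0,m)\ge\varepsilon m\}$. This variable does not depend on $n$, and it is finite by (B.1). There are only $k+1$ segments, so both claims follow. $\square$

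**Proof of Lemma 2.2.** Write $\hat K_{ij}=K_{ij}(\hat\phi)$. Pinsker's inequality states that $\int p\log(p/f)\ge\frac12\|p-f\|_1^2$ for any densities $p$ and $f$ (Tsybakov (2009), Lemma 2.5). With the triangle inequality, it gives

$$\hat K_{ij}+\hat K_{i+1,j}\ge\tfrac14\|p_i-p_{i+1}\|_1^2\ge4c\qquad\text{for all } i\le k \text{ and all } j.\tag{B.2}$$

*Matching the segments.* Let $A_{ij}=I_i\cap\{\hat n_{j-1}+1,\dots,\hat n_j\}$. The maximized likelihood is at least its value at the truth, so

$$0\ge\ell^0(\phi^0)-\hat\ell(\hat\phi)=\sum_{i,j}\sum_{t\in A_{ij}}\log\frac{p_i(X_t)}{f_j(\hat\phi;X_t)}\ge\sum_{i,j}|A_{ij}|\hat K_{ij}-(k+1)^2D^* .$$

For each $i$, choose $\sigma(i)$ to maximize $|A_{ij}|$ over $j$. Then $|A_{i,\sigma(i)}|\ge n\Delta/(k+1)$. All the $\hat K_{ij}$ are non-negative, so

$$\hat K_{i,\sigma(i)}\le\eta<c .$$

The non-empty set $A_{i,\sigma(i)}$ lies to the left of the non-empty set $A_{i+1,\sigma(i+1)}$. Hence $\sigma(i)\le\sigma(i+1)$, and equality would contradict (B.2). A strictly increasing map of $\{1,\dots,k+1\}$ into itself is the identity. Therefore $A_{jj}\ne\emptyset$ and $\hat K_{jj}\le\eta$ for every $j$. This proves the first claim.

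*Moving one change point.* Fix $j\le k$ with $\hat n_j\ne n_j^0$. Since $A_{jj}$ and $A_{j+1,j+1}$ are non-empty,

$$\hat n_{j-1}<n_j^0<\hat n_{j+1}\qquad\text{and}\qquad n_{j-1}^0<\hat n_j<n_{j+1}^0 .$$

By the first pair of inequalities, replacing $\hat n_j$ by $n_j^0$ gives an admissible configuration. The replacement affects only the indices in

$$A=\{t:\min(\hat n_j,n_j^0)<t\le\max(\hat n_j,n_j^0)\}.$$

These pass from fitted segment $h$ to fitted segment $i$, where $(h,i)=(j,j+1)$ if $\hat n_j>n_j^0$, and $(h,i)=(j+1,j)$ otherwise. By the second pair of inequalities, $A$ is an end piece of $I_i$.

We have $\hat K_{ii}<c$, and (B.2) gives $\hat K_{ih}\ge4c-\hat K_{hh}>3c$. With $\hat\phi$ held fixed, the replacement cannot increase $l$. So

$$0\ge\sum_{t\in A}\log\frac{f_i(\hat\phi;X_t)}{f_h(\hat\phi;X_t)}\ge|A|(\hat K_{ih}-\hat K_{ii})-2D(A)\ge2c|A|-2D(A).$$

Thus $D(A)\ge c|A|$, and hence $|\hat n_j-n_j^0|=|A|\le L(c)$. $\square$

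**Proof of Theorems 2.1 and 2.2.** By Lemma 2.1, $\eta=o_p(1)$ and $L(c)=O_p(1)$. So Lemma 2.2 applies with probability tending to one. It gives $\max_j|\hat n_j-n_j^0|=O_p(1)$, which is Theorem 2.2 and implies $\hat\lambda_j\to_p\lambda_j^0$. It also gives $\rho(\hat\phi)\to_p0$. Under Assumption 2.4, $\rho$ is bounded away from zero outside each neighbourhood of $\phi^0$, so $\hat\phi\to_p\phi^0$. $\square$

**Proof of Theorem 2.3.** Let $U$ be a closed ball centred at $\phi^0$ and contained in the interior of $\Phi$. By continuity,

$$G(x)=\max_j\sup_{\phi\in U}\|\partial_\phi\log f_j(\phi;x)\|$$

is finite. By Theorem 2.1, with probability tending to one, $\hat\phi\in U$ and therefore $\hat\ell_\phi(\hat\phi)=0$.

If also $\max_j|\hat n_j-n_j^0|\le M$ for an integer $M$, then $\hat\ell$ and $\ell^0$ differ only in terms with $n_j^0-M<t\le n_j^0+M$ for some $j$. In that case,

$$\|\ell^0_\phi(\hat\phi)\|=\|\ell^0_\phi(\hat\phi)-\hat\ell_\phi(\hat\phi)\|\le2\sum_{j=1}^k\ \sum_{t=n_j^0-M+1}^{n_j^0+M}G(X_t).$$

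For fixed $M$ and large $n$, the law of the right side does not depend on $n$. By Theorem 2.2, the probability that $\max_j|\hat n_j-n_j^0|>M$ can be made arbitrarily small, for all large $n$, by the choice of $M$. Hence

$$\ell^0_\phi(\hat\phi)=O_p(1).\tag{B.3}$$

The estimated change points play no further role. Taylor's formula gives

$$\ell^0_\phi(\hat\phi)=\ell^0_\phi(\phi^0)+\Big[\int_0^1\ell^0_{\phi\phi}\big(\phi^0+u(\hat\phi-\phi^0)\big)\,du\Big](\hat\phi-\phi^0).$$

By Theorem 2.1, there are $\delta_n\to0$ with $P(\|\hat\phi-\phi^0\|\le\delta_n)\to1$. Part 3 of Assumption 2.5 then shows that the bracket equals $\ell^0_{\phi\phi}(\phi^0)+o_p(n)$. By the law of large numbers on each segment, this is $-n\bar\imath+o_p(n)$. Using (B.3),

$$\{\bar\imath+o_p(1)\}\sqrt n(\hat\phi-\phi^0)=n^{-1/2}\ell^0_\phi(\phi^0)+o_p(1).\tag{B.4}$$

The score $\ell^0_\phi(\phi^0)$ is made up of $k+1$ independent sums, each with independent, identically distributed terms. By Part 2 of Assumption 2.5 and the central limit theorem, the right side of (B.4) converges in distribution to $N(0,\bar\imath)$. Since $\bar\imath$ is non-singular, Slutsky's lemma completes the proof. $\square$
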